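\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{Relations on $\M_{g,n}$ via torsion line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Clader's relations in the Chow ring of $\M_{g,n}(B\Z_r,0)$. It rests on the fact that a torsion line bundle on a variety is trivial in rational $K$-theory. We do not assume Chiodo's formula, resolve the universal curve, or use an orbifold Riemann--Roch theorem.
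\end{abstract}

\maketitle

\section{Introduction}

Mumford \cite{Mumford} expressed the Chern character of the Hodge bundle in terms of tautological classes. Since a vector bundle has no Chern classes above its rank, any formula of this kind produces relations. Clader \cite{Clader} obtained such relations on the moduli space of stable maps to $B\Z_r$, and Clader and Janda \cite{CJ} later used them to prove Pixton's double ramification cycle relations.

To state them, fix $g,n$ with $2g-2+n>0$, and fix $\ba=(a_1,\ldots,a_n)$ with $0\le a_i<r$ and $\sum a_i\equiv 0 \bmod r$. For $k\geq 1$, put
\begin{align*}
\Theta_k={}&B_{k+1}(0)\kappa_k-\sum_{i=1}^n B_{k+1}\Big(\frac{a_i}{r}\Big)\psi_i^k
+\frac r2\sum_{\substack{0\le l\le g\\ I\subset[n]}}B_{k+1}\Big(\frac{q_{l,I}}{r}\Big)\,p^*i_{(l,I)*}(\gamma_{k-1})\\
&+\frac r2\sum_{q=0}^{r-1}B_{k+1}\Big(\frac qr\Big)\,j_{(irr,q)*}(\gamma_{k-1}).
\end{align*}
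The notation is explained in Section \ref{classes}. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Clader]
\label{main}
Let $\frac1r\sum_i a_i+g-1<d\le 3g-3+n$. If $\ba\neq\mathbf 0$, then
\begin{equation}
\label{relation}
\sum_{\substack{d_1+\cdots+d_m=d\\ d_i,\,m\geq1}}\frac1{m!}\prod_{i=1}^m\frac{\Theta_{d_i}}{d_i(d_i+1)}=0
\end{equation}
in $A^d(\M_{g,\ba}(B\Z_r,0))$. If $\ba=\mathbf 0$ and $g>0$, then \eqref{relation} holds on every component where the $r$-torsion line bundle is nontrivial. In both cases, the pushforward of \eqref{relation} to $\M_{g,n}$ is a tautological relation.
\end{theorem}

The substance of the theorem is the computation of $\ch(R^\bullet\pi_*\cL)$, where $\cL$ is the universal $r$-torsion line bundle. Our argument runs as follows. We may take the base to be a variety. The complement of the markings and nodes in the universal curve is then a variety too, so $1-\cL$ vanishes there in rational $K$-theory. Hence $1-\cL$ is pushed forward from the markings and nodes, where the self-intersection formula determines it. Each marking contributes a geometric series, and each node contributes a difference of two such series. This leaves only $\ch(R^\bullet\pi_*\cO)$, which is Mumford's classical computation and does not involve $r$.

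\subsection{Earlier work}

Both proofs in \cite{Clader} quote the Chern character from Chiodo \cite{ChiodoTowards}. We know of three earlier routes to his formula.

Chiodo's own proof resolves the $A_{r-1}$ singularities of the coarse universal curve and carries out Grothendieck--Riemann--Roch (GRR) along the resulting chains of $r-1$ rational curves; see also \cite{CH}. The second route \cite[\S3.3]{ChiodoTowards}, \cite{Tseng} applies To\"en's Riemann--Roch theorem for stacks \cite{Toen}. The third, which is the closest to ours, is due to Jarvis and Kimura \cite{JK}. They compare the Hodge bundle of an admissible cover with that of the base curve, by establishing a Lefschetz--Riemann--Roch theorem over quotient stacks and applying it to the universal cover. More recently, Len, Molcho and Nabijou \cite{LMN} avoided the resolution by tropical methods, but their formula concerns the whole Hodge bundle of a cover rather than its eigenbundles.

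In the present proof, the few lines of Lemma \ref{key} take the place of the resolution, of To\"en's theorem, and of the Lefschetz--Riemann--Roch theorem. Outside of Mumford's formula, GRR is used only for the boundary divisor of a smooth variety.

\subsection{Outline of the paper}

Section \ref{preliminaries} fixes notation and lists the standard facts that we use. Section \ref{proof} proves Theorem \ref{main}. So that no computation is left to a reference, it ends by recalling the proof of Mumford's formula.

\subsection{Acknowledgments}

Several ideas are borrowed. The last step, in which the relations are read off from Chern classes above the rank, is Clader's \cite[\S3.4]{Clader}. Lemma \ref{key} is an elementary instance of the localization principle of Segal \cite{Segal}, whose role in Riemann--Roch for stacks is explained by Edidin \cite{Edidin}. For a single orbifold curve, Abramovich, Graber and Vistoli \cite{AGV} similarly reduce Riemann--Roch to sheaves supported at the orbifold points. The approximation of a stack by a variety in Section \ref{reduction} is that of Totaro and Edidin--Graham \cite{EG}.

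\section{Preliminaries on torsion line bundles and their moduli}
\label{preliminaries}

We work over $\C$. Chow groups and $K$-groups have rational coefficients.

\subsection{The moduli space}
\label{moduli}

Let $\M_{g,n}(r)$ be the stack of stable curves with balanced $\mu_r$-orbifold structure at every node, and let $M$ be the stack of $r$th roots $S$ of $\cO(-\sum a_i[x_i])$ on these curves. We use the following description from \cite[\S2]{ChiodoTowards}.

The stack $M$ is smooth, proper and Deligne--Mumford, and $p\colon M\to\M_{g,n}(r)$ is \'etale. Near a node, the universal curve is
\[[\{xy=t\}/\mu_r],\qquad \zeta\cdot(x,y)=(\zeta x,\zeta^{-1}y).\]
The parameters $t$ of the various nodes are part of a system of local coordinates on $M$. The map $\rho\colon M\to\M_{g,n}$ raises each of these to the $r$th power and preserves the other coordinates.

Let $\pi\colon\cC\to M$ be obtained from the universal curve by taking an $r$th root $\Sigma_i$ of each marking, so that $\Sigma_i\to M$ is a $\mu_r$-gerbe and $r\Sigma_i=[x_i]$. Then $\cL=S(\sum a_i\Sigma_i)$ satisfies
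\[\cL^{\otimes r}\cong\cO.\]
We say that $\cL$ has \emph{multiplicity} $a\in\{0,\ldots,r-1\}$ at a marking, or at a branch of a node, if the isotropy group acts on $\cL$ as it does on the $a$th power of the tangent line. The multiplicity at $\Sigma_i$ is $a_i$.

Discarding the isotropy that acts trivially on $\cL$ gives a morphism $M\to\M_{g,\ba}(B\Z_r,0)$. On coarse spaces it is a finite birational map of normal varieties, hence an isomorphism, and so it identifies the two Chow rings. As in \cite{Clader}, the classes in Theorem \ref{main} are defined on $M$. We work there from now on.

\subsection{Tautological classes}
\label{classes}

The classes $\psi_i$ and $\kappa_k=\pi_*(c_1(\omega_{\log})^{k+1})$ are pulled back from $\M_{g,n}$. The Bernoulli polynomials are given by $ue^{xu}/(e^u-1)=\sum_k B_k(x)u^k/k!$.

Let $Z$ be the reduced locus of nodes in the coarse universal curve over $M$, and let $Z'\to Z$ be the \'etale double cover that orders the branches. Write $\psi$ and $\hat\psi$ for the cotangent classes of the first and second coarse branches, and set
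\begin{equation}
\label{gamma}
\gamma_{k-1}=\sum_{b+c=k-1}(-\psi)^b\hat\psi^c=\frac{\hat\psi^k-(-\psi)^k}{\hat\psi+\psi}.
\end{equation}
The map $j\colon Z'\to M$ is finite, and locally on $Z'$ it is the inclusion of $\{t=0\}$. Since $t=xy$, its conormal bundle has first Chern class
\[\tau=(\psi+\hat\psi)/r.\]

Let $j_q\colon Z'_q\to M$ be the restriction of $j$ to the open and closed locus where $\cL$ has multiplicity $q$ at the second branch. Its further restriction to nonseparating nodes is $j_{(irr,q)}$.

A separating node has type $(l,I)$ if the side containing the second branch has genus $l$ and markings $I$. The multiplicities on that side sum to zero modulo $r$, so $q$ equals the residue $q_{l,I}$ of $-\sum_{i\in I}a_i$. On nodes of this type, $j$ is the base change along $p$ of the analogous map $i_{(l,I)}$ to $\M_{g,n}(r)$. The two boundary sums in $\Theta_k$ therefore combine:
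\begin{equation}
\label{theta}
\Theta_k=B_{k+1}(0)\kappa_k-\sum_{i=1}^nB_{k+1}\Big(\frac{a_i}r\Big)\psi_i^k+\frac r2\sum_{q=0}^{r-1}B_{k+1}\Big(\frac qr\Big)j_{q*}(\gamma_{k-1}).
\end{equation}

\begin{remark}
These are the conventions of \cite[\S1.1, \S2.2]{ChiodoTowards}, from which \cite{Clader} takes its notation. There, $q$ is defined equivalently by comparing $\cL$ with the \emph{cotangent} line of the first branch, and the multiplicity at the chosen branch in \cite{Clader} must be read in this sense. For example, take $g=0$, $r=n=5$ and all $a_i=1$. The theorem forces $\Theta_2=0$, which amounts to the true identity $-5B_3(\frac15)-10B_3(\frac35)=0$. Exchanging $\psi$ and $\hat\psi$ would change the sign of the second term.
\end{remark}

\subsection{Standard facts}

A smooth separated Deligne--Mumford stack with quasi-projective coarse space is a quotient stack, and its coherent sheaves have finite resolutions by vector bundles \cite[\S\S4--5]{Kresch}. Its Grothendieck group $K$ may thus be defined using either sheaves or bundles. Let $\iota\colon\Sigma\to\cC$ be a closed embedding of such stacks, with conormal bundle $N^\vee$. We need four textbook facts; see \cite{Thomason} and \cite[Chapter 15]{Fulton}.

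\begin{itemize}
\item[(K1)] The sequence $K(\Sigma)\to K(\cC)\to K(\cC\setminus\Sigma)$ is exact.
\item[(K2)] One has $\iota^*\iota_*\alpha=\alpha\cdot\lambda_{-1}N^\vee$, where $\lambda_{-1}N^\vee=\sum_k(-1)^k\Lambda^kN^\vee$.
\item[(K3)] If $L$ is a line bundle on a smooth quasi-projective variety, then $1-L$ is nilpotent in $K$-theory.
\item[(K4)] (GRR for a divisor.) Let $h$ be a finite unramified map of codimension one between smooth quasi-projective varieties, with conormal class $\tau$. Then $\ch(h_*\beta)=h_*\big(\ch(\beta)\,\frac{e^\tau-1}{\tau}\big)$.
\end{itemize}

We also use Mumford's formula \cite[\S5]{Mumford}, whose proof is recalled in Section \ref{mumfordproof}. Pulled back to $M$, it says that $R^\bullet\pi_*\cO$ has rank $1-g$ and that, for $k\geq1$,
\begin{equation}
\label{mumford}
\ch_k(R^\bullet\pi_*\cO)=\frac{B_{k+1}(0)}{(k+1)!}\Big(\kappa_k-\sum_{i=1}^n\psi_i^k+\frac r2\,j_*(\gamma_{k-1})\Big).
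\end{equation}
The usual factor $\frac12$ has become $\frac r2$ because each branch of the boundary of $\M_{g,n}$ pulls back to $\{t^r=0\}$.

\section{Proof of Theorem \ref{main}}
\label{proof}

For $0\le a<r$, consider the power series
\begin{equation}
\label{f}
f_a(u)=\frac{e^{au/r}-1}{e^u-1}=\sum_{k\geq0}\frac{B_{k+1}(a/r)-B_{k+1}(0)}{(k+1)!}\,u^k.
\end{equation}
The theorem will follow from a comparison of $\cL$ with the trivial bundle.

\begin{proposition}
\label{comparison}
In $A^*(M)$,
\[\ch R^\bullet\pi_*(1-\cL)=\sum_{i=1}^nf_{a_i}(\psi_i)-\frac r2\sum_{q=0}^{r-1}j_{q*}\bigg(\frac{f_q(\hat\psi)-f_q(-\psi)}{\hat\psi+\psi}\bigg).\]
\end{proposition}

\subsection{Passing to the orbifold points}
\label{reduction}

We first replace $M$ by a variety. The coarse space of $M$ is finite over that of $\M_{g,n}$, hence projective. So $M$ is a quotient stack, and it carries a vector bundle $E$ on whose fibers the isotropy groups act faithfully. Take $s>\dim M$, and let $T\subset E^{\oplus s}$ be the open locus with trivial isotropy.

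The complement of $T$ has codimension at least $s$, so $A^*(M)\to A^*(T)$ is injective. Moreover, $T$ is open in the coarse space of $E^{\oplus s}$, which is affine over that of $M$. Thus $T$ is a smooth quasi-projective variety, possibly disconnected. It suffices to prove Proposition \ref{comparison} after the smooth base change $T\to M$. Until that proof is complete, $\cC$, $\cL$, $Z$, and so on denote the pullbacks to $T$.

Let $\iota\colon\Sigma\to\cC$ be the inclusion of the markings and nodes. Both stacks are smooth, and $\cC\setminus\Sigma$ is a quasi-projective variety, being open in the coarse curve.

\begin{lemma}
\label{key}
There is a class $\alpha\in K(\Sigma)$ such that
\[\iota_*\alpha=1-\cL,\qquad \ch(\alpha)=0,\qquad \alpha\cdot\lambda_{-1}N^\vee=1-\cL|_\Sigma.\]
\end{lemma}

\begin{proof}
Since $1$ is a simple root of $z^r-1$, there is a polynomial $Q\in\Q[z]$ with $1-z\equiv(1-z)^2Q(z)$ modulo $z^r-1$. Put $\eta=(1-\cL)Q(\cL)$, so that
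\[1-\cL=\eta(1-\cL)=\eta^2(1-\cL)=\cdots.\]
On $\cC\setminus\Sigma$, the class $\eta$ is nilpotent by (K3), so $1-\cL$ vanishes there. By (K1), $1-\cL=\iota_*\beta$ for some $\beta$.

Set $\alpha=\beta\cdot\iota^*\eta$. Then $\iota_*\alpha=\eta(1-\cL)=1-\cL$. Since $\cL$ is torsion, $\ch(\cL)=1$, so $\ch(\eta)=0$ and $\ch(\alpha)=0$. The third equation is (K2).
\end{proof}

\subsection{The contributions of markings and nodes}

Let $\epsilon\colon\mathcal G\to D$ be a $\mu_r$-gerbe over a smooth variety, and identify $A^*(\mathcal G)$ with $A^*(D)$ by pullback. A vector bundle $F$ on $\mathcal G$ splits into weight spaces $F_w$ for $w\in\Z_r$, and $\epsilon^*\epsilon_*F=F_0$. For each $\zeta\in\mu_r$, the rule
\[\ch^\zeta(F)=\sum_w\zeta^w\ch(F_w)\]
defines a ring homomorphism $K(\mathcal G)\to A^*(D)\otimes\C$. The average of these homomorphisms over $\zeta$ is $\ch\circ\,\epsilon_*$.

Take $\mathcal G$ to be a marking $\Sigma_i$, or the gerbe of nodes pulled back to $Z'_q$. By Lemma \ref{key}, $\ch^\zeta(\alpha)=0$ for $\zeta=1$. For $\zeta\ne1$, the class $\ch^\zeta(\lambda_{-1}N^\vee)$ is invertible, because $\zeta$ fixes no nonzero conormal vector. The third equation of the lemma therefore gives
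\begin{equation}
\label{average}
\ch(\epsilon_*\alpha)=\frac1r\sum_{\zeta\neq1}\frac{1-\ch^\zeta(\cL)}{\ch^\zeta(\lambda_{-1}N^\vee)}.
\end{equation}

Only one sum has to be evaluated. Expanding a geometric series shows that $\frac1r\sum_{\zeta\in\mu_r}\zeta^a/(1-\zeta^{-1}z)=z^a/(1-z^r)$ for $0\le a<r$. Subtracting this from the case $a=0$ and putting $z=e^{u/r}$, we get
\begin{equation}
\label{sum}
\frac1r\sum_{\zeta\neq1}\frac{1-\zeta^a}{1-\zeta^{-1}e^{u/r}}=f_a(u).
\end{equation}

\begin{proof}[Proof of Proposition \ref{comparison}]
By Lemma \ref{key}, $R^\bullet\pi_*(1-\cL)$ is the pushforward of $\alpha$ along $\Sigma\to T$.

\emph{Markings.} On $\Sigma_i$, let $\mu_r$ act on the tangent line with weight one. Then $\ch^\zeta(\cL)=\zeta^{a_i}$ and $\ch^\zeta(N^\vee)=\zeta^{-1}e^{\psi_i/r}$. By \eqref{average} and \eqref{sum}, the contribution of $\Sigma_i$ is $f_{a_i}(\psi_i)$.

\emph{Nodes.} We push $\alpha$ forward to $Z$ and apply (K4) to $Z\to T$. The result may be computed on the double cover $Z'$, at the cost of a factor $\frac12$. Over $Z'_q$, let $\mu_r$ act with weight one on the tangent line of the second branch. Then $\ch^\zeta(\cL)=\zeta^q$, and $N^\vee$ is the sum of the two cotangent lines, on which $\ch^\zeta$ takes the values
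\[X=\zeta e^{\psi/r},\qquad Y=\zeta^{-1}e^{\hat\psi/r}.\]
Since $XY=e^\tau$, it follows from \eqref{average} and (K4) that the nodes contribute
\begin{equation}
\label{nodes}
\frac12\sum_{q=0}^{r-1}j_{q*}\bigg(\frac1r\sum_{\zeta\neq1}\frac{1-\zeta^q}{(1-X)(1-Y)}\cdot\frac{XY-1}{\tau}\bigg).
\end{equation}
We simplify the expression in parentheses as a formal power series in $\psi$ and $\hat\psi$. By the identity
\begin{equation}
\label{partial}
\frac{XY-1}{(1-X)(1-Y)}=\frac1{1-X^{-1}}-\frac1{1-Y}
\end{equation}
and two applications of \eqref{sum}, it equals $\big(f_q(-\psi)-f_q(\hat\psi)\big)/\tau$. Substituting $\tau=(\psi+\hat\psi)/r$ in \eqref{nodes} finishes the proof.
\end{proof}

\subsection{Tautological relations}

We now return to $M$.

\begin{proof}[Proof of Theorem \ref{main}]
Subtract Proposition \ref{comparison} from Mumford's formula \eqref{mumford}, and expand using \eqref{f} and \eqref{gamma}. At the markings and nodes, the terms involving $B_{k+1}(0)$ cancel. Comparing with \eqref{theta}, we find
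\begin{equation}
\label{character}
\ch(R^\bullet\pi_*\cL)=1-g-\frac1r\sum_{i=1}^na_i+\sum_{k\geq1}\frac{\Theta_k}{(k+1)!}.
\end{equation}

Suppose that $\cL$ has a nonzero section $\sigma$ on some fiber of $\pi$. The fiber is proper, connected and reduced, so $\sigma^r$ is a nonzero constant, and $\sigma$ trivializes $\cL$ on that fiber. This is impossible if some multiplicity $a_i$ is nonzero, and it is excluded by hypothesis if $\ba=\mathbf 0$. (In the latter case, the locus where $\cL$ is trivial is a union of components, being the image of a section of the proper \'etale map $p$.)

By cohomology and base change, $V=R^1\pi_*\cL$ is thus a vector bundle on the components in question, and $R^\bullet\pi_*\cL=-V$. By \eqref{character}, its rank is $\frac1r\sum a_i+g-1$, and Newton's identities give
\[c(V^\vee)=\exp\Big(-\sum_{k\geq1}(k-1)!\,\ch_k(V)\Big)=\exp\Big(\sum_{k\geq1}\frac{\Theta_k}{k(k+1)}\Big).\]
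So the left side of \eqref{relation} is $c_d(V^\vee)$, which vanishes because $d$ exceeds the rank.

It remains to check that each term of \eqref{relation} has tautological pushforward. Let $\xi_\Gamma\colon\M_\Gamma\to\M_{g,n}$ be the gluing map of a stable graph. By a \emph{stratum} we mean a connected component $W$ of $(\M_\Gamma\times_{\M_{g,n}}M)_{\mathrm{red}}$, with its projections $\xi_W$ to $M$ and $\rho_W$ to $\M_\Gamma$. Locally, $W$ is cut out by the parameters $t$ of the edges of $\Gamma$.

Consider the span of the classes $\xi_{W*}\rho_W^*\theta$, where $\theta$ is a monomial in kappa and psi classes. It contains the unit of each component of $M$, and it is preserved by multiplication by $\kappa_k$ and $\psi_i$. It is also preserved by multiplication by $j_{q*}(\gamma_{k-1})$. Indeed, $W\times_MZ'_q$ is a disjoint union of strata with one more edge, along which the intersection is transverse, and of copies of $W$, on which the excess class is $-\tau$. Hence every term of \eqref{relation} lies in this span. Finally,
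\[\rho_*\xi_{W*}\rho_W^*\theta=\deg(\rho_W)\,\xi_{\Gamma*}\theta,\]
which is tautological.
\end{proof}

\subsection{Mumford's formula}
\label{mumfordproof}

For completeness, we recall Mumford's proof of \eqref{mumford}. It takes place on $\M_{g,n}$, so we set $r=1$ and let $\iota$ be the inclusion of the nodes $Z$ in the universal curve. Put $u=c_1(\omega_\pi)$, which vanishes on $Z$, and let $\td^\vee$ denote the Todd class of the dual. Since $\Omega_\pi=\omega_\pi\otimes I_Z$, ordinary GRR gives
\[\ch(R^\bullet\pi_*\cO)=\pi_*\Big(\frac{u}{e^u-1}\,\td^\vee(-\cO_Z)\Big).\]

By the self-intersection formula, the rule $c+\psi\hat\psi P\mapsto c+\iota_*P$, for constants $c$ and symmetric power series $P(\psi,\hat\psi)$, is a graded ring homomorphism. By GRR for $\iota$, it sends $(1-e^\psi)(1-e^{\hat\psi})$ to $\ch(\cO_Z)$. Hence $\td^\vee(-\cO_Z)=1+\iota_*P$, where
\[1+\psi\hat\psi P=\frac{\psi}{e^\psi-1}\cdot\frac{\hat\psi}{e^{\hat\psi}-1}\cdot\frac{e^{\psi+\hat\psi}-1}{\psi+\hat\psi}.\]
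Applying \eqref{partial} with $X=e^\psi$ and $Y=e^{\hat\psi}$ yields
\[P=\frac{b(\hat\psi)-b(-\psi)}{\hat\psi+\psi},\qquad b(z)=\frac1{e^z-1}-\frac1z=\sum_{k\geq0}\frac{B_{k+1}(0)}{(k+1)!}z^k.\]
Thus $\ch(R^\bullet\pi_*\cO)=\pi_*\big(u/(e^u-1)\big)+\frac12j_*P$. Together with \eqref{gamma} and the standard identity $\pi_*(u^{k+1})=\kappa_k-\sum_i\psi_i^k$, this is \eqref{mumford}.

\end{document}
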